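\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Rp}{\mathcal R_p}
\newcommand{\al}{\underline{\alpha}_X}
\newcommand{\au}{\overline{\alpha}_X}
\newcommand{\spt}{\sigma_{\mathrm{pt}}}
\newcommand{\sr}{\sigma_{\mathrm{r}}}
\newcommand{\sco}{\sigma_{\mathrm{c}}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Fine spectra of the finite Hilbert transform]
{Fine spectra of the finite Hilbert transform\\ from a single integral formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Curbera, Okada and Ricker on the fine
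spectra of the finite Hilbert transform in rearrangement invariant spaces with
equal Boyd indices. It rests on the formula for the transform of a power of
$(1+x)/(1-x)$ and assumes no spectral information about the $L^p$ case. One
further estimate determines the spectrum when the Boyd indices differ.
\end{abstract}

\maketitle

\section{Introduction}\label{S1}

The spectrum of a singular integral operator on an arc records which endpoint
singularities are allowed in the underlying function space. The basic example is
the finite Hilbert transform
$$
(Tf)(t)=\frac1{\pi i}\,\mathrm{p.v.}\!\int_{-1}^1\frac{f(x)}{x-t}\,dx,
\qquad |t|<1 .
$$
Widom, \cite{W}, proved for $1<p<\infty$ that its spectrum in $L^p=L^p(-1,1)$ is
$$
\Rp:=\{\pm1\}\cup\Big\{\lambda\ne\pm1:\ \frac1{2\pi}
\Big|\arg\frac{1+\lambda}{1-\lambda}\Big|\le\Big|\frac12-\frac1p\Big|\Big\},
$$
and he found its point, residual and continuous parts $\spt$, $\sr$, $\sco$. The
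eigenfunctions are described by J\"orgens, \cite[Theorem 13.9]{J}.

Let $X$ be a rearrangement invariant (r.i.) space on $(-1,1)$ whose Boyd indices
are non-trivial, that is, $0<\al\le\au<1$. Then $T$ defines a bounded operator
$T_X$ on $X$. Put
$$
p_X:=\inf\{s>1:|x|^{-1/s}\in X\},\qquad
q_X:=\sup\{s>1:X\subseteq L^{s,1}\}.
$$
Such an index is \emph{attained} if it belongs to the set defining it. The main
result of \cite{COR}, Theorem 7.2 there, reads as follows.

\begin{theorem}[Curbera, Okada, Ricker]\label{main}
Let $X$ be a separable r.i.\ space on $(-1,1)$ with $\al=\au=1/p$, where
$1<p<\infty$. Then $p_X=q_X=p$ and $\sigma(T_X)=\Rp$. The fine spectra are given
by the following table.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|l|c|c|c|}
\hline
 & & $\spt(T_X)$ & $\sr(T_X)$ & $\sco(T_X)$\\ \hline
$p<2$ & $p_X$ not attained & $\mathrm{int}(\Rp)$ & $\emptyset$ & $\partial\Rp$\\
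      & $p_X$ attained & $\Rp\setminus\{\pm1\}$ & $\emptyset$ & $\{\pm1\}$\\ \hline
$p>2$ & $q_X$ not attained & $\emptyset$ & $\mathrm{int}(\Rp)$ & $\partial\Rp$\\
      & $q_X$ attained & $\emptyset$ & $\Rp\setminus\{\pm1\}$ & $\{\pm1\}$\\ \hline
$p=2$ & $p_X$ attained & $(-1,1)$ & $\emptyset$ & $\{\pm1\}$\\
      & $q_X$ attained & $\emptyset$ & $(-1,1)$ & $\{\pm1\}$\\
      & neither attained & $\emptyset$ & $\emptyset$ & $[-1,1]$\\ \hline
\end{tabular}
\end{center}
\end{theorem}

The proof in \cite{COR} takes as input Widom's theorem, J\"orgens' description
of the eigenfunctions and his pseudo-inverse of $\lambda I-T$. It then passes
through the Lorentz spaces and a classification according to the part of the
spectrum containing $0$. Our aim is a proof which needs none of this, and which
therefore also proves the $L^p$ results. The idea is to test everything on the
bounded functions $\rho^{i\tau}$, $\tau\in\R$, where
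$$
\rho(x):=\frac{1+x}{1-x}.
$$
Their transforms are explicit, and integration against them is a Fourier
transform. The eigenvalue problem becomes one scalar equation, and the resolvent
formula becomes a trigonometric identity. Neither the Poincar\'e--Bertrand
formula nor a Riemann--Hilbert problem or Fredholm theory is involved; for the
usual route in $L^p$ see \cite{T}, \cite{OE} and the survey \cite{COR2}.

Several ingredients are old. The formula for $T\rho^b$ is classical; see, for
instance, \cite[\S2.3]{Co}. The form of the resolvent goes back to Carleman,
\cite{Ca}. Its boundedness on $L^r$ is a case of Khvedelidze's theorem (see
\cite[Theorem 3.1]{COR2}), which we reprove by the familiar comparison of
weighted and unweighted kernels, as in \cite{S}. Fourier analysis in the variable
$\log\rho$ underlies the diagonalization of $T$ on $L^2$ by Koppelman and Pincus,
\cite{KP}. From \cite{COR} we keep the use of duality for the residual spectrum,
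of interpolation for the resolvent, and of an unsolvable equation for
$\lambda\in(-1,1)$.

Section \ref{S2} lists the standard facts which are used. In Section \ref{S3} we
find the point and residual spectra. Section \ref{S4} gives the resolvent and
completes the proof of Theorem \ref{main}.

Section \ref{S5} is a supplement, not needed for Theorem \ref{main}. It shows
that the inclusion
$\sigma(T_X)\subseteq\mathcal R_{1/\al}\cup\mathcal R_{1/\au}$ of
\cite[Proposition 7.1]{COR} is always an equality, which settles the case of
distinct indices left open there. The closest results known to us are
Karlovich's Fredholm criteria in reflexive r.i.\ spaces, which involve an
additional condition on the indices; see \cite{K}.

\section{Preliminaries}\label{S2}

All function spaces are over $(-1,1)$, and $r'$ is the exponent conjugate to $r$.
As in \cite{BS} and \cite{COR}, an r.i.\ space $X$ has the Fatou property, and
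$L^\infty\subseteq X\subseteq L^1$. Its associate space $X'$ is the r.i.\ space
of all $g$ with $fg\in L^1$ for every $f\in X$. With $E_tf(x):=f(tx)$ for
$|tx|<1$, and $0$ otherwise, the Boyd indices are
$$
\al=\sup_{N>1}\frac{-\log\|E_N\|_{X\to X}}{\log N},\qquad
\au=\inf_{N>1}\frac{\log\|E_{1/N}\|_{X\to X}}{\log N}.
$$
We use the following textbook facts.

\begin{itemize}
\item[(A)] (M.~Riesz; see \cite[\S4.3]{T}.) For $1<r<\infty$ the operator $T$ is
bounded on $L^r$, and $\int fTg=-\int gTf$ for $f\in L^r$, $g\in L^{r'}$.

\item[(B)] (Boyd; see \cite[Proposition 2.b.3, Theorem 2.b.11]{LT}.) If
$0<1/s<\al\le\au<1/r<1$, then $L^s\subseteq X\subseteq L^r$, and a linear
operator bounded on $L^r$ and on $L^s$ is bounded on $X$.

\item[(C)] (\cite[Chapter 1]{BS}.) If $X$ is separable, then $X^*=X'$ and
$L^\infty$ is dense in $X$.

\item[(D)] For $f\in L^1$ the function $\widehat f(\tau):=\int f\rho^{i\tau}$,
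$\tau\in\R$, is bounded and continuous, and it vanishes identically only if
$f=0$. Indeed, in the variable $\log\rho(x)$ it is the Fourier transform of an
integrable function on $\R$.
\end{itemize}

By rearrangement invariance, a function comparable to $(1\mp x)^{-\gamma}$ near
$\pm1$, and zero elsewhere, lies in $X$ exactly when $|x|^{-\gamma}$ does. Since
the symmetric decreasing rearrangement of $f\in X$ lies in $X$, the
Hardy--Littlewood inequality gives
\begin{equation}\label{HL}
X\subseteq L^{s,1}\iff |x|^{1/s-1}\in X',\qquad 1<s<\infty.
\end{equation}

For $\lambda\ne\pm1$, with $\arg$ taking values in $(-\pi,\pi]$, set
$$
a(\lambda):=\frac12-\frac1{2\pi}\Big|\arg\frac{1+\lambda}{1-\lambda}\Big|
\in\Big[0,\frac12\Big].
$$
Thus $a(\lambda)=1/2$ precisely on $(-1,1)$, and $a(\lambda)=0$ precisely for
real $\lambda$ with $|\lambda|>1$. For $m=\min\{1/p,1/p'\}$ we have
\begin{equation}\label{Rp}
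\Rp\setminus\{\pm1\}=\{a\ge m\},\qquad \mathrm{int}(\Rp)=\{a>m\}.
\end{equation}

The reflection $f(x)\mapsto f(-x)$ is an isometry of every r.i.\ space and
anticommutes with $T$. Also $a(-\lambda)=a(\lambda)$. So in all that follows it
is enough to treat $\Im\lambda\ge0$. The equation $\lambda=i\cot\pi c$ is
equivalent to $(1+\lambda)/(1-\lambda)=e^{2\pi i(1/2-c)}$. Hence, for
$\lambda\ne\pm1$ we may, and do, assume that
\begin{equation}\label{c}
\lambda=i\cot\pi c,\qquad c\ne0,\qquad a:=a(\lambda)=\Re c\in[0,1/2].
\end{equation}

\section{The point spectrum and the residual spectrum of $T_X$}\label{S3}

\begin{lemma}\label{power}
For $|\Re b|<1$ we have
\begin{equation}\label{key}
\sin(\pi b)\,T\rho^b=i\big(\cos(\pi b)\,\rho^b-1\big).
\end{equation}
\end{lemma}

\begin{proof}
At each fixed $t$ both sides are holomorphic in $b$, so we may suppose that
$-1<\Re b<0$. Substitute $y=\rho(x)$ and write $\eta=\rho(t)$. Euler's two
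integrals give
$$
\pi i\,(T\rho^b)(t)=\mathrm{p.v.}\!\int_0^\infty\frac{y^b\,dy}{y-\eta}
-\int_0^\infty\frac{y^b\,dy}{1+y}
=-\pi\cot(\pi b)\,\eta^b+\frac{\pi}{\sin\pi b}.\qedhere
$$
\end{proof}

For $\lambda=i\cot\pi c$, with $c$ any non-integer, \eqref{key} can be written as
\begin{equation}\label{key2}
\sin(\pi b)\,(\lambda I-T)\rho^b
=i\Big(\frac{\sin\pi(b-c)}{\sin\pi c}\,\rho^b+1\Big).
\end{equation}
Suppose that $a>0$ in \eqref{c}. The choices $b=c$ and $b=c-1$ yield
\begin{equation}\label{const}
(\lambda I-T)\rho^c=\frac{i}{\sin\pi c}=-(\lambda I-T)\rho^{c-1}.
\end{equation}
So $T\xi=\lambda\xi$, where
\begin{equation}\label{xi}
\xi:=\rho^c+\rho^{c-1},\qquad |\xi(x)|=2(1+x)^{a-1}(1-x)^{-a}.
\end{equation}
There are no other eigenfunctions.

\begin{proposition}\label{point}
Let $f\in L^r$ for some $r>1$, and let $Tf=\lambda f$. If $\lambda$ is real and
$|\lambda|\ge1$, then $f=0$. Otherwise $f$ is a multiple of $\xi$. Consequently,
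in any r.i.\ space $Y$ contained in some $L^r$, $r>1$, the set of eigenvalues of
$T$ is
$$
\{\lambda\ne\pm1:\ |x|^{a(\lambda)-1}\in Y\}.
$$
\end{proposition}

\begin{proof}
Multiply \eqref{key}, with $b=i\tau$, by $f$ and integrate. By (A) we obtain
$$
(\cosh\pi\tau+\lambda\sinh\pi\tau)\,\widehat f(\tau)=\widehat f(0),
\qquad\tau\in\R.
$$
The first factor has at most one real zero. So, by (D), $\widehat f(0)=0$ implies
$f=0$. Hence the eigenspace in $\bigcup_{r>1}L^r$ has dimension at most one, and
for $a>0$ it is spanned by $\xi$. If $\lambda$ is real and $|\lambda|\ge1$, then
the first factor takes arbitrarily small values. As $\widehat f$ is bounded, this
forces $\widehat f(0)=0$.

For $a>0$, \eqref{xi} and $a\le1-a$ show that $\xi\in Y$ exactly when
$|x|^{a-1}\in Y$. For $a=0$ the function $|x|^{a-1}$ is not in $Y$.
\end{proof}

\begin{corollary}\label{residual}
If $X$ is separable and has non-trivial Boyd indices, then
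$$
\sr(T_X)=\{\lambda\ne\pm1:\ |x|^{a(\lambda)-1}\in X'\}.
$$
\end{corollary}

\begin{proof}
By (B), $X'\subseteq L^r$ for some $r>1$. By (C), a function $g\in X'=X^*$
annihilates $(\lambda I-T)X$ exactly when it annihilates
$(\lambda I-T)L^\infty$, and by (A) this means that $Tg=-\lambda g$. So
Proposition \ref{point} shows that the range fails to be dense exactly when
$\lambda\ne\pm1$ and $|x|^{a-1}\in X'$. In that case $|x|^{a-1}\notin X$, because
$|x|^{2a-2}\notin L^1$, and so $\lambda I-T_X$ is injective.
\end{proof}

\begin{corollary}\label{segment}
If $X$ has non-trivial Boyd indices, then $[-1,1]\subseteq\sigma(T_X)$.
\end{corollary}

\begin{proof}
Let $\lambda\in(-1,1)$, so that $a=1/2$, and suppose that $\lambda I-T_X$ is
onto. Take $f\in X$ with $(\lambda I-T)f=i/\sin\pi c$. By \eqref{const} and
Proposition \ref{point}, $f=\rho^c+C\xi$ for some $C\in\C$. Then $|f|$ is
comparable to $(1+x)^{-1/2}$ near $-1$ if $C\ne0$, and to $(1-x)^{-1/2}$ near $1$
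if $C=0$. Either way $|x|^{-1/2}\in X$, so $\lambda$ is an eigenvalue. Thus the
closed set $\sigma(T_X)$ contains $(-1,1)$.
\end{proof}

\section{The spectrum and fine spectra of $T_X$}\label{S4}

Write $T_cf:=\rho^c\,T(\rho^{-c}f)$.

\begin{lemma}\label{resolvent}
Let $\lambda,c,a$ be as in \eqref{c}, and let $a<1/r<1-a$. Then $T_c$ is bounded
on $L^r$, and on this space
\begin{equation}\label{res}
(\lambda I-T)(\lambda I+T_c)=(\lambda^2-1)I.
\end{equation}
\end{lemma}

\begin{proof}
The functions $\rho^{\pm c}$ lie in $L^r\cap L^{r'}$. So $T_cf$ is defined for
$f\in L^r$, and
\begin{equation}\label{diff}
(T_c-T)f(t)=\frac1{\pi i}\int_{-1}^1
\frac{(\rho(t)/\rho(x))^c-1}{x-t}\,f(x)\,dx.
\end{equation}
The map $Vf(u):=f(\tanh u)(\cosh u)^{-2/r}$ is an isometry of $L^r$ onto
$L^r(\R)$. With $x=\tanh u$ and $t=\tanh v$, formula \eqref{diff} becomes
$$
V(T_c-T)f(v)=\frac1{\pi i}\int_\R\frac{e^{2c(v-u)}-1}{\sinh(u-v)}
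\Big(\frac{\cosh v}{\cosh u}\Big)^{1-2/r}Vf(u)\,du.
$$
Since $|\log(\cosh v/\cosh u)|\le|v-u|$, this is dominated by $k*|Vf|$, where
$$
k(w):=\frac{|e^{2cw}-1|}{\pi|\sinh w|}\,e^{|1-2/r|\,|w|}.
$$
The hypothesis says that $2a+|1-2/r|<1$. Hence $k\in L^1(\R)$, and $T_c$ is
bounded on $L^r$ by Young's inequality and (A).

By (D) and the Hahn--Banach theorem, the functions $\rho^b$ with
$b\in i\R\setminus\{c\}$ span a dense subspace of $L^r$. So it suffices to check
\eqref{res} on them. Use \eqref{key2} with $(b-c,-c)$ in place of $(b,c)$, and
multiply by $-\rho^c$, to get
$$
\sin\pi(b-c)\,(\lambda I+T_c)\rho^b
=\frac{i}{\sin\pi c}\big(\sin(\pi b)\,\rho^b-\sin(\pi c)\,\rho^c\big).
$$
Now apply $\lambda I-T$ and use \eqref{key2} on both terms. The constants cancel,
and the right side becomes $-\sin\pi(b-c)\,\rho^b/\sin^2\pi c$. As
$\lambda^2-1=-1/\sin^2\pi c$, this proves \eqref{res}.
\end{proof}

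\begin{proposition}\label{upper}
Let $X$ have non-trivial Boyd indices. If $\lambda\ne\pm1$ and
$a(\lambda)<\min\{\al,1-\au\}$, then $\lambda\notin\sigma(T_X)$.
\end{proposition}

\begin{proof}
Choose $r,s$ with $a<1/s<\al\le\au<1/r<1-a$. By Lemma \ref{resolvent} and (B),
$T_c$ is bounded on $X\subseteq L^r$. So \eqref{res} shows that $\lambda I-T_X$
is onto. It is injective by Proposition \ref{point}, since
$|x|^{a-1}\notin L^r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By (B), $L^s\subseteq X\subseteq L^r$ whenever $1<r<p<s<\infty$. Hence
$|x|^{-1/s}\in X$ holds for $s>p$ and fails for $s<p$, while
$X\subseteq L^{s,1}$ holds for $s<p$ and fails for $s>p$. So $p_X=q_X=p$.
Proposition \ref{point}, Corollary \ref{residual} and \eqref{HL} now give
\begin{align*}
\spt(T_X)&=\{a\ge1/p'\}\ \text{ if $p_X$ is attained,}&
\spt(T_X)&=\{a>1/p'\}\ \text{ if not;}\\
\sr(T_X)&=\{a\ge1/p\}\ \text{ if $q_X$ is attained,}&
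\sr(T_X)&=\{a>1/p\}\ \text{ if not.}
\end{align*}
In view of \eqref{Rp} and $a\le1/2$, these are the columns $\spt$ and $\sr$ of
the table. (For $p=2$ the two indices cannot both be attained, as $\spt$ and
$\sr$ are disjoint.)

Proposition \ref{upper} gives $\sigma(T_X)\subseteq\Rp$. Conversely, for $p\ne2$
we have just seen that $\sigma(T_X)$ contains $\mathrm{int}(\Rp)$, whose closure
is $\Rp$. For $p=2$ it contains $\mathcal R_2=[-1,1]$ by Corollary
\ref{segment}. Thus $\sigma(T_X)=\Rp$, and $\sco(T_X)$ is what remains after
removing $\spt(T_X)$ and $\sr(T_X)$.
\end{proof}

\section{The spectrum of $T_X$ for distinct Boyd indices}\label{S5}

For real $c$ the kernel in \eqref{diff} has constant sign, and near the endpoints
it dominates Hardy operators. Such operators detect the Boyd indices, an idea due
to Boyd (see \cite[\S III.5]{BS}). This shows that Proposition \ref{upper} is
sharp.

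\begin{theorem}\label{general}
Let $X$ be any r.i.\ space on $(-1,1)$, separable or not, with
$0<\al\le\au<1$. Then
$$
\sigma(T_X)=\mathcal R_{1/\al}\cup\mathcal R_{1/\au}.
$$
\end{theorem}

\begin{proof}
The right side is $\{\pm1\}\cup\{a\ge m\}$ with $m=\min\{\al,1-\au\}$. By
Proposition \ref{upper}, Corollary \ref{segment} and the closedness of the
spectrum, it suffices to prove that $a\le m$ whenever
$\lambda\notin\sigma(T_X)$ and $0<a<1/2$.

Let $f$ be bounded, with compact support in $(-1,1)$. By Lemma \ref{resolvent}
with $r=2$, the function $h:=(\lambda f+T_cf)/(\lambda^2-1)\in L^2$ solves
$(\lambda I-T)h=f$. So $(\lambda I-T_X)^{-1}f=h+C\xi$ by Proposition
\ref{point}. As $h$ is bounded near $-1$, a non-zero $C$ would give
$|x|^{a-1}\in X$ and make $\lambda$ an eigenvalue. Hence $C=0$, and
$\|T_cf\|_X\le M\|f\|_X$ with $M$ independent of $f$. Since $|\rho^{c-a}|=1$, the
same bound holds for $\rho^aT(\rho^{-a}f)$. By \eqref{diff}, monotone convergence
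and the Fatou property, the integral operator $K$ with kernel
$$
K(t,x):=\frac{(\rho(t)/\rho(x))^a-1}{t-x}\ge0
$$
is therefore bounded on $X$.

Put $\kappa:=1-2^{-a}$. For $0<2u\le v<1$ we have $\rho(1-u)/\rho(1-v)\ge v/u$,
and so
$$
K(1-u,1-v)=K(v-1,u-1)\ge\kappa\,v^{a-1}u^{-a}.
$$
Let $g\ge0$ be non-increasing on $(0,\infty)$ and zero on $[1,\infty)$, with
$\varphi:=g(|x|)\in X$. The functions $f_\pm(x):=g(1\mp x)$ have norms between
$\frac12\|\varphi\|_X$ and $\|\varphi\|_X$. Let $N\ge4$. Integrating the last
estimate over $Nu/2<v<Nu$ (when $Nu<1$), and over $0<u<v/N$, respectively, we
find for $u,v\in(0,1)$ that
$$
Kf_+(1-u)\ge\tfrac12\kappa N^a\,g(Nu),\qquad
Kf_-(v-1)\ge\kappa N^{a-1}g(v/N).
$$
Consequently, with $M'$ independent of $g$ and $N$,
$$
\|E_N\varphi\|_X\le M'N^{-a}\|\varphi\|_X,\qquad
\|E_{1/N}\varphi\|_X\le M'N^{1-a}\|\varphi\|_X.
$$
Replacing a function by its symmetric decreasing rearrangement does not decrease
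the norms of its dilates, so these inequalities hold on all of $X$. Letting
$N\to\infty$ gives $\al\ge a$ and $\au\le1-a$, that is, $a\le m$.
\end{proof}

Together with Proposition \ref{point} and Corollary \ref{residual}, this
determines the fine spectra of $T_X$ for every separable r.i.\ space with
non-trivial Boyd indices.

\end{document}
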